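\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp threshold for the gravitational instability of an electron on a 3-brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the anti-de Sitter radius $l_c$ at which self-gravity destroys the equilibrium of an extended electron on a Randall--Sundrum brane. The existing estimates, due to \v{S}im\'anek, apply the long-distance form of the potential at short distances. We keep the whole Kaluza--Klein continuum and prove that there is a unique threshold, for any mass profile of finite energy and any sum of power-law confining energies. We give it in closed form, with an error smaller than the electron radius. For the fermion self-energy model, $l_c=1.4\times10^{-10}$ cm replaces $2\times10^{-21}$ cm. For the hedgehog model, $l_c=18$ cm replaces $1.6\times10^{-12}$ cm, so this electron is stable for every $l$ allowed by experiment. No redistribution of the mass can raise the closed-form threshold by more than the sharp factor $9/8$, and an explicit fraction of it survives when the density is free to relax. At fixed five-dimensional Newton constant, growth of $l$ can never trigger the instability.
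\end{abstract}

\section{Introduction}

In Ref.~\cite{S1}, \v{S}im\'anek described the electron as a charge held in a cavity of the Higgs condensate. This is a variant of Dirac's extensible electron \cite{Dirac}, with the Coulomb energy replaced by the logarithmic self-energy of Weisskopf \cite{Weiss}. In Ref.~\cite{S2}, he placed the electron on a Randall--Sundrum brane \cite{RS} and found that its equilibrium disappears when the curvature radius $l$ of the anti-de Sitter (AdS) bulk exceeds a critical value. For a homogeneous sphere he obtained $l_c=2\times10^{-21}$ cm with confinement by volume energy (the fermion self-energy model), and a first-order estimate of $1.6\times10^{-12}$ cm with confinement by a hedgehog field.

Both numbers rest on the correction $2l^2/3r^3$ to the $1/r$ potential, derived by Garriga and Tanaka \cite{GT}. That correction holds for $r\gg l$, whereas Ref.~\cite{S2} needs it for $r\ll l$. The potential at arbitrary $r$ is known as an integral over Kaluza--Klein modes \cite{GT,CED,CR}, and Callin and Ravndal \cite{CR} expanded it in both limits. At short distances it behaves as $4l/3\pi r^2$. Eingorn, Kudinova and Zhuk \cite{EKZ} used such an integral to calculate the fields of shells and the force between two spheres. Wiseman \cite{Wise} constructed brane stars numerically, and Davidson and Rubin \cite{DR} treated Dirac's bubble as a brane in four dimensions. To our knowledge, the threshold of Ref.~\cite{S2} has not been determined with the full potential.

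We retain the physical assumptions of Ref.~\cite{S2}. Gravity is linearized, its source is a static mass $m$ whose stresses are neglected, and a stable equilibrium means a local minimum of the energy. Within this model we make no expansion in $r/l$ or in the size of the gravitational term.

In Sec.~2, we derive convexity properties and two-sided bounds for the gravitational force which hold at all distances. They follow from the fact that the Kaluza--Klein weight is the derivative of a Bessel phase.

In Sec.~3, we use them to count the equilibria, to prove that the threshold is unique, and to locate it. The main result is Eq.~\eqref{main}.

Sec.~4 evaluates the threshold for the two models of Ref.~\cite{S2} and then removes the assumption of a rigid mass profile.

Sec.~5 treats the cosmological consequences and the limits of the classical description.

\section{Self-Gravitational Energy at All Distances}

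The static Green function on the brane follows from Eq.~(13) of Ref.~\cite{GT} and the identity $J_1Y_2-Y_1J_2=-2/\pi s$. It equals
\begin{equation}\label{green}
-\frac{1}{4\pi lr}\Big[1+\frac1\pi\int_0^\infty w(s)e^{-sr/l}ds\Big],
\qquad w(s)=\frac{2}{\pi s\,[J_1^2(s)+Y_1^2(s)]}.
\end{equation}
By Eqs.~(17) and (19) of Ref.~\cite{GT}, the square bracket enters the potential with weight $4/3$, and the bending of the brane adds $-1/3$. A point mass $M$ therefore produces $h_{00}/2=G_NMu(r)$, where \cite{CED,CR}
\begin{equation}\label{u}
u(r)=\frac1r\Big[1+\frac{4}{3\pi}\int_0^\infty w(s)e^{-sr/l}ds\Big].
\end{equation}

We need two classical facts about Bessel functions. First, $s[J_1^2(s)+Y_1^2(s)]$ decreases from $+\infty$ to $2/\pi$ on $s>0$ (Ref.~\cite{Watson}, Sec.~13.74). Hence $w$ increases from 0 to 1. Second, the continuous phase $\theta(s)$ of $J_1+iY_1$, fixed by $\theta(0^+)=-\pi/2$, satisfies $\theta'=w$ and $\theta(s)-s\to-3\pi/4$ as $s\to\infty$ (Ref.~\cite{DLMF}, Sec.~10.18). Hence $\int_0^\infty(1-w)ds=\pi/4$. Since $1-w(s)=\int_s^\infty w'$, we have
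\begin{equation}\label{sum}
w'\geq0,\qquad\int_0^\infty w'\,ds=1,\qquad\int_0^\infty s\,w'\,ds=\frac\pi4 .
\end{equation}

An integration by parts turns Eq.~\eqref{u} into
\begin{equation}\label{u2}
u(r)=\frac1r+\frac{4l}{3\pi r^2}\int_0^\infty e^{-sr/l}\,w'(s)\,ds .
\end{equation}
Using $1-y<e^{-y}<1$ for $y>0$, together with Eq.~\eqref{sum}, we obtain for all $r$ and $l$
\begin{equation}\label{ub}
\frac{4l}{3\pi r^2}+\frac{2}{3r}<u(r)<\frac{4l}{3\pi r^2}+\frac1r .
\end{equation}
For $r\gg l$, Eq.~\eqref{u2} with $w'(0)=\pi/2$ reproduces the term $2l^2/3r^3$. For $r\ll l$, that term overestimates the potential by the factor $\pi l/2r$.

The force is described by
\begin{equation}\label{phi}
-r^2u'(r)=\phi(r/l),\qquad
\phi(z)=1+\frac{4}{3\pi}\int_0^\infty\Big(\frac2z+s\Big)e^{-sz}\,w'(s)\,ds .
\end{equation}
The function $(2/z+s)e^{-sz}$ is a product of positive, decreasing, convex functions of $z$. Thus $\phi>1$, and $\phi$ is strictly decreasing and convex. For $\psi(z)=z\phi(z)$ we find $\psi(0)=8/3\pi$ and
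\begin{equation}\label{psi}
\psi'(z)=1-\frac{4}{3\pi}\int_0^\infty s\,(1+sz)e^{-sz}\,w'(s)\,ds,
\qquad\text{so that}\qquad\frac23<\psi'(z)<1 .
\end{equation}
Here we have used $0<(1+y)e^{-y}<1$ and Eq.~\eqref{sum}.

Now let the electron have mass density $mR^{-3}n(\mathbf r/R)$. The profile $n\geq0$ is supported in the unit ball and has unit integral. It need not be spherically symmetric. We write $t=|\mathbf x-\mathbf y|$ and denote by $\langle\cdots\rangle$ the average with weight $n(\mathbf x)n(\mathbf y)$. The gravitational energy is
\begin{equation}\label{Egr}
E_{gr}=-\tfrac12G_Nm^2\langle u(Rt)\rangle .
\end{equation}
It is controlled by the moments $I_1=\langle t^{-1}\rangle$ and $I_2=\langle t^{-2}\rangle$, which obey $I_1^2\le I_2$. By Eq.~\eqref{ub}, $E_{gr}$ is finite exactly when $I_2$ is, and we assume this throughout.

For the homogeneous sphere, $n=\bar n\equiv3/4\pi$, the distance $t$ has probability density $3t^2(1-3t/4+t^3/16)$ on $[0,2]$. This gives $I_1=6/5$ and $I_2=9/4$, so that
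\begin{equation}\label{Eball}
\frac{3l}{2\pi R^2}+\frac{2}{5R}<-\frac{E_{gr}}{G_Nm^2}<\frac{3l}{2\pi R^2}+\frac{3}{5R}.
\end{equation}
This replaces Eq.~(9) of Ref.~\cite{S2}.

We also need the least value of $I_2$. It is a classical result of potential theory \cite{Landkof}, with the following short proof. Take the profile $n_*=\pi^{-2}(1-|\mathbf x|^2)^{-1/2}$. The integral of $(1-|\mathbf x|^2)^{-1/2}$ along any chord of the unit ball is $\pi$. In polar coordinates centered at an interior point $\mathbf x$, this gives $\int n_*(\mathbf y)t^{-2}d^3y=2$. The kernel $t^{-2}$ has the positive Fourier transform $2\pi^2/k$, so the quadratic form $I_2$ is nonnegative. Therefore
\begin{equation}\label{I2}
I_2[n]-2=I_2[n-n_*]\geq0 ,
\end{equation}
with equality for $n=n_*$.

\section{Equilibrium Radii of the Electron}

We take the total energy to be $E_{tot}=E_0+E_{gr}$, with
\begin{equation}\label{E0}
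E_0(R)=\frac KR+A\log\frac{\hbar}{mcR}+\sum_jb_jR^{p_j}.
\end{equation}
The constants $K$ and $A$ are nonnegative and not both zero. The sum is finite and nonempty, with $b_j>0$ and $p_j>0$. The models of Ref.~\cite{S2} have $K=0$, $A=3e^2mc/2\pi\hbar$ and a single confining term. In the fermion self-energy model $p=3$ and $b=2\pi\eta^2/3\xi_0^2$, where $\eta$ is the condensate amplitude and $\xi_0$ its coherence length. In the hedgehog model $p=1$ and $b=4\pi\eta^2$. The term $K/R$ allows for a Coulomb or zero-point energy.

The nongravitational forces enter through
\begin{equation}\label{h}
h(R)=-R^2E_0'(R)=K+AR-\sum_jp_jb_jR^{p_j+1}.
\end{equation}
This function is strictly concave, is positive for small $R$, and tends to $-\infty$. Its only positive zero, $R_0$, is the equilibrium radius without gravity. The function $\log[Rh(R)]$ is strictly concave on $(0,R_0)$ and tends to $-\infty$ at both ends. Hence $Rh(R)$ has a unique maximum, at a radius $R_*<R_0$.

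For a fixed profile, Eqs.~\eqref{phi} and \eqref{Egr} give
\begin{equation}\label{D}
D(R,l)\equiv R^2\frac{\partial E_{tot}}{\partial R}=f(R,l)-h(R),
\end{equation}
where
\begin{equation}\label{f}
f(R,l)=\frac{G_Nm^2}{2}\Big\langle\frac{\phi(Rt/l)}{t}\Big\rangle
=\frac{G_Nm^2l}{2R}\Big\langle\frac{\psi(Rt/l)}{t^2}\Big\rangle .
\end{equation}
Eq.~\eqref{psi} implies $8/3\pi+2z/3<\psi(z)<8/3\pi+z$. This justifies the differentiation under the average and yields
\begin{equation}\label{fb}
\gamma l+\tfrac13G_Nm^2I_1R<Rf(R,l)<\gamma l+\tfrac12G_Nm^2I_1R,
\qquad\gamma=\frac{4G_Nm^2I_2}{3\pi}.
\end{equation}

Since $\phi>1$, there is no equilibrium at any $l$ unless
\begin{equation}\label{newton}
\max_Rh(R)>\tfrac12G_Nm^2I_1 .
\end{equation}
This condition says that Newtonian gravity alone does not crush the electron, and we assume it. The models of Ref.~\cite{S2} satisfy it by more than twenty orders of magnitude, because $G_Nm^2/A=1.9\times10^{-53}$ cm.

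We first count the equilibria. As $\phi$ is convex and $h$ is strictly concave, $D$ is strictly convex in $R$. It tends to $+\infty$ both for $R\to0$ and for $R\to\infty$. Let $d(l)$ be its minimum value. If $d<0$, then $D$ has exactly two zeros $R_-<R_+$, which are a maximum and a minimum of $E_{tot}$, respectively. Both lie below $R_0$, since $f>0$. If $d=0$ there is a single inflection point, and if $d>0$ there is no equilibrium.

Next we vary $l$ at fixed $G_N$. Since $\phi$ is strictly decreasing, $D$ is strictly increasing in $l$, and so is $d$. The function $d$ is also continuous, because Eq.~\eqref{fb} confines the minimizing $R$ to a compact interval when $l$ ranges over a compact subset of $(0,\infty)$. By Eqs.~\eqref{fb} and \eqref{newton}, $d<0$ for small $l$.

To locate the change of sign, we define
\begin{equation}\label{lb}
l_b=\frac{\pi R_*h(R_*)}{3G_Nm^2},\qquad
l_*=\frac{R_*h(R_*)}{\gamma}=\frac{9}{4I_2}\,l_b,\qquad
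\delta=\frac{3\pi I_1}{8I_2}\,R_* .
\end{equation}
The length $l_b$ is the value of $l_*$ for the homogeneous sphere. By Eq.~\eqref{I2}, $I_1/I_2\le2^{-1/2}$, so $\delta<R_*$ for every profile. The left-hand inequality in Eq.~\eqref{fb} gives
\begin{equation}\label{above}
D(R,l)>0\quad\text{for all $R$, if }l\geq l_* .
\end{equation}
Since $\gamma\delta=\frac12G_Nm^2I_1R_*$, the right-hand inequality gives
\begin{equation}\label{below}
D(R_*,l)<0\quad\text{if }0<l\leq l_*-\delta .
\end{equation}
Neither of these two statements uses Eq.~\eqref{newton}. We have now proved the main result.

\emph{For every energy of the form \eqref{E0} and every fixed profile satisfying Eq.~\eqref{newton}, there is a unique critical length $l_c$. For $l<l_c$ there are exactly two equilibria, one stable and one unstable. They merge at $l=l_c$. For $l>l_c$ the energy falls monotonically as the electron shrinks. The critical length obeys}
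\begin{equation}\label{main}
0<\frac{3\pi R_*h(R_*)}{4I_2G_Nm^2}-l_c<\frac{3\pi I_1}{8I_2}R_*<R_* .
\end{equation}

The radius $R_c$ at which the equilibria merge satisfies $f=h$. Eqs.~\eqref{fb} and \eqref{main} then give
\begin{equation}\label{Rc}
R_ch(R_c)>\gamma l_c>(1-\delta/l_*)\,R_*h(R_*),
\end{equation}
which pins $R_c$ to $R_*$ when $\delta\ll l_*$. The merging of two equilibria is the mechanism familiar from the collapse of a pressure-confined isothermal cloud \cite{Bonnor}.

\section{Onset of the Instability}

In the two models of Ref.~\cite{S2}, $h=AR[1-(R/R_0)^p]$. Maximizing $Rh$, we find
\begin{equation}\label{closed}
R_*=\Big(\frac{2}{p+2}\Big)^{1/p}R_0,\qquad
l_b=\frac{\pi p}{3(p+2)}\frac{AR_*^2}{G_Nm^2}=\frac{p}{2(p+2)}\frac{r_eR_*^2}{l_P^2},
\end{equation}
where $r_e=e^2/mc^2=2.818\times10^{-13}$ cm and $l_P^2=\hbar G_N/c^3=2.612\times10^{-66}$ cm$^2$. For the homogeneous sphere, Eq.~\eqref{main} becomes
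\begin{equation}\label{ball}
l_b-\frac\pi5R_*<l_c<l_b .
\end{equation}

We use the same radii as Ref.~\cite{S2}. The fermion self-energy model has $p=3$ and $R_0=9\times10^{-32}$ cm, which gives
\begin{equation}\label{num3}
l_c=1.4\times10^{-10}\ \text{cm},\qquad R_c=6.6\times10^{-32}\ \text{cm}.
\end{equation}
The hedgehog model has $p=1$ and $R_0=4.7\times10^{-26}$ cm, which gives
\begin{equation}\label{num1}
l_c=18\ \text{cm},\qquad R_c=3.1\times10^{-26}\ \text{cm}.
\end{equation}
The relative width of the interval \eqref{ball} is $3\times10^{-22}$ and $1\times10^{-27}$, respectively, so the precision is limited only by the input $R_0$. The range of stability is larger than in Ref.~\cite{S2} by factors of $7\times10^{10}$ and $1\times10^{13}$. Moreover, the hedgehog radius does not shrink to zero at the threshold, as the first-order estimate there suggested. The equilibrium is lost at $2R_0/3$.

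The measured Higgs mass, $m_Hc^2\approx125$ GeV \cite{Higgs}, decides between the two values if the condensate is that of the Standard Model. The definitions of Ref.~\cite{S1} then give $\xi_0=2\hbar/m_Hc\approx3\times10^{-16}$ cm. If both confining terms are kept in Eq.~\eqref{h}, the ratio of the volume term to the hedgehog term is $R^2/2\xi_0^2\lesssim10^{-20}$. Thus Eq.~\eqref{num1} is the relevant value.

So far the profile has been rigid. We now let it vary inside the spherical cavity, and write
\begin{equation}\label{free}
E_{tot}(R,n)=E_0(R)+S[n]+E_{gr}(R,n),
\end{equation}
where $S[n]$ is an internal energy independent of $R$. Whatever $S$ may be, an equilibrium must satisfy $D=0$ with its own profile. Eq.~\eqref{I2} gives $l_*\le9l_b/8$ for all profiles, so Eq.~\eqref{above} has the following consequence.

\emph{There is no equilibrium, with any mass distribution, when}
\begin{equation}\label{upper}
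l\geq\tfrac98\,l_b .
\end{equation}
This bound is sharp to within $R_*$, as Eq.~\eqref{main} shows for the rigid profile $n_*$.

For a bound in the other direction, let $\mathcal C_\kappa$ be the set of profiles with $n\le\kappa\bar n$, where $\kappa\geq1$. It is convex and weakly compact in $L^2$. The kernels $t^{-2}$ and $u(Rt)$ have integrable singularities and so define compact operators on $L^2$ of the ball. Hence $I_2$ and $E_{gr}$ are weakly continuous on $\mathcal C_\kappa$.

Being convex, $I_2$ takes its maximum at an extreme point of $\mathcal C_\kappa$. Such a profile equals $\kappa\bar n$ on some set and vanishes elsewhere. By the Riesz rearrangement inequality (Ref.~\cite{LL}, Theorem 3.7), $I_2$ does not decrease when this set is replaced by a ball of equal volume, whose radius is $\kappa^{-1/3}$. Therefore
\begin{equation}\label{kap}
I_2\le\tfrac94\kappa^{2/3},\qquad l_*\geq\kappa^{-2/3}l_b\qquad\text{on }\mathcal C_\kappa .
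\end{equation}

Suppose that
\begin{equation}\label{lower}
0<l\le\kappa^{-2/3}l_b-R_* ,
\end{equation}
and that $S$ is finite and weakly lower semicontinuous on $\mathcal C_\kappa$. By Eq.~\eqref{fb}, $E_{gr}$ is Lipschitz in $R$ on $[R_*,R_0]$, uniformly in $n$. Hence $E_{tot}$ attains a minimum on $[R_*,R_0]\times\mathcal C_\kappa$. For every $n$ in $\mathcal C_\kappa$, the derivative $\partial E_{tot}/\partial R$ is negative at $R_*$, by Eqs.~\eqref{below} and \eqref{kap}, and positive at $R_0$. The minimum therefore lies at neither end of the interval.

\emph{Under condition \eqref{lower}, the energy has a local minimum with $R_*<R<R_0$. It is stable against changes of the radius combined with any redistribution of the mass within $\mathcal C_\kappa$, spherical or not.}

The ceiling on the density can be removed in a local version of the models of Ref.~\cite{S2}. Let each mass element carry the logarithmic self-energy with its own cutoff length $R(\bar n/n)^{1/3}$. This amounts to
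\begin{equation}\label{S}
S[n]=\frac A3\int n\log\frac{n}{\bar n}\,d^3x ,
\end{equation}
which is the free energy of an isothermal gas. It is convex and continuous on $\mathcal C_\kappa$, hence weakly lower semicontinuous. For $p\geq1$, we choose $\log\kappa=4p/(p+2)$, assume Eq.~\eqref{lower}, and take the minimizer $(R,n)$ just found. The depth of its gravitational well is
\[
\Phi(\mathbf x)=G_Nm^2\int u(Rt)\,n(\mathbf y)\,d^3y .
\]
The integrals of $n/t^2$ and $n/t$ are largest when the mass is packed around $\mathbf x$ at density $\kappa\bar n$. They are thus at most $3\kappa^{2/3}$ and $\frac32\kappa^{1/3}$. With Eq.~\eqref{ub} and $R>R_*$, we obtain
\begin{equation}\label{Phi}
\sup\Phi\le\frac{4G_Nm^2\kappa^{2/3}}{\pi R_*^2}\Big(l+\frac{3\pi}{8}\kappa^{-1/3}R_*\Big)
<\frac{4G_Nm^2l_b}{\pi R_*^2}=\frac A3\log\kappa .
\end{equation}
The second inequality uses Eq.~\eqref{lower} and $(3\pi/8)\kappa^{-1/3}\le(3\pi/8)e^{-4/9}<1$.

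Now compare $n$ with $n+\epsilon(n'-n)$, where $n'$ is in $\mathcal C_\kappa$. Minimality and the convexity of $S$ give, as $\epsilon\to0^+$,
\[
S[n']-\int\Phi\,n'\,d^3x\;\geq\;S[n]-\int\Phi\,n\,d^3x .
\]
At fixed $\Phi$ this functional is strictly convex, and its minimizer on $\mathcal C_\kappa$ is
\begin{equation}\label{boltz}
n=\bar n\min\big(\kappa,\,Ce^{3\Phi/A}\big),
\end{equation}
with $C$ fixed by normalization. Since $\Phi>0$, we must have $C<1$. Eq.~\eqref{Phi} then shows that $\sup n<\kappa\bar n$, so the ceiling is not reached.

\emph{With the internal energy \eqref{S} and no ceiling on the density, there is an equilibrium which is stable against all small changes of $R$ and all uniformly small changes of $n$, provided that}
\begin{equation}\label{iso}
0<l\le e^{-8p/(3p+6)}\,l_b-R_* .
\end{equation}

Eqs.~\eqref{upper} and \eqref{iso} place the loss of stability of this freely deformable electron between about $2.9\times10^{-11}$ and $1.6\times10^{-10}$ cm in the fermion self-energy model. In the hedgehog model they place it between about 7 and 20 cm. We have not located it within these intervals.

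\section{Cosmological Consequences}

Laboratory tests of Newton's law require $l\lesssim10^{-2}$ cm \cite{Long}, and Ref.~\cite{EKZ} estimates $l\lesssim10^{-3}$ cm. The hedgehog threshold of Ref.~\cite{S2} lay far inside the allowed range. The value \eqref{num1} lies more than three orders of magnitude outside it. \emph{The hedgehog electron is therefore stable for every experimentally allowed $l$.} By Eq.~\eqref{lower}, this remains true if its mass may be compressed to $7\times10^4$ times the mean density. By Eq.~\eqref{iso}, it is also true of the freely deformable electron.

Ref.~\cite{S2} suggested that growth of the AdS radius could destabilize the electron, and so remove electrons from the late universe of Penrose's cyclic cosmology \cite{Penrose}. Here it matters which coupling is held fixed. The constant in the bulk action is $G_5=G_Nl$ \cite{GT}, so raising $l$ at fixed $G_N$ means strengthening five-dimensional gravity. Suppose instead that $G_5$, $m$ and $E_0$ are fixed, while $l$ changes quasistatically and the brane tension stays tuned. Eq.~\eqref{f} then reads
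\begin{equation}\label{G5}
f=\frac{G_5m^2}{2R}\Big\langle\frac{\psi(Rt/l)}{t^2}\Big\rangle .
\end{equation}
By Eq.~\eqref{psi}, $\psi$ is increasing. Hence $D$ now decreases with $l$ at every $R$, and the interval $(R_-,R_+)$ on which $D<0$ widens.

\emph{At fixed $G_5$, an electron of any fixed profile that is stable for one value of $l$ is stable for all larger values, and its radius increases with $l$.}

A weakening of the condensate also works against the instability, as already noted in Ref.~\cite{S2}. With $m\propto A\propto\eta$, Eq.~\eqref{closed} gives $l_b\propto\eta^{-5/3}$ in the fermion self-energy model at fixed $\xi_0$, and $l_b\propto\eta^{-3}$ in the hedgehog model.

Finally, we examine the limits of the description. The classical field is weak. At any equilibrium of the homogeneous sphere with $K=0$, we have $f=h<AR$, and Eq.~\eqref{fb} gives $G_Nm^2(3l/\pi R^2+2/5R)<A$. It follows that
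\begin{equation}\label{weak}
\Phi\le G_Nm^2\Big(\frac{4l}{\pi R^2}+\frac{3}{2R}\Big)<\frac{15}{4}A<0.014\,mc^2 .
\end{equation}

Quantum gravity is the more serious restriction. A classical treatment requires the electron to be larger than the five-dimensional Planck length $l_5=(l_P^2l)^{1/3}$. In terms of this length, Eq.~\eqref{closed} can be written as
\begin{equation}\label{planck}
\frac{l}{l_b}=\frac{2(p+2)}{p}\,\frac{R_*}{r_e}\Big(\frac{l_5}{R_*}\Big)^3 .
\end{equation}
Let $p\geq1$, and let $R_*$ take any value between $l_P$ and the experimental limit of $2\times10^{-18}$ cm on the electron radius \cite{S1,Bour}. Then $l_b\gg R_*$, and the condition $l_5\le R_*$ implies $l<5\times10^{-5}\,l_b$. This is well inside the stable ranges given by Eqs.~\eqref{ball} and \eqref{iso}.

The thresholds \eqref{num3} and \eqref{num1} are therefore properties of the model, and they are reached only where quantum gravity can modify it. For the homogeneous and the freely deformable electron alike, the instability is absent wherever gravity can be treated classically.

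\end{document}
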